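\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Kb}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\wf}{\mathfrak{w}}

\begin{document}

\title{Rigidity of the splitting process in free probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The splitting map of Ebrahimi-Fard and Patras embeds the double tensor algebra over a vector space $A$ into a Hopf algebra of decorated non-crossing partitions. It links the shuffle and the M\"obius descriptions of free cumulants. We classify the maps of this kind. For every $A$, a graded embedding that respects the half-unshuffles is the splitting map followed by a linear change of the decoration of each block. For infinite-dimensional $A$ we drop the condition on half-unshuffles and find that exactly one more parameter appears: every graded Hopf algebra embedding is such a map composed with a power $S^{2t}$ of the square of the antipode. This determines all natural embeddings, and shows that the graded automorphism group of the double tensor Hopf algebra is $GL(A)\times\Kb$ when $A$ is infinite-dimensional.
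\end{abstract}

\maketitle

\noindent Keywords: free cumulants, non-crossing partitions, half-unshuffles, antipode, vector fields on the line.

\section{Introduction}
\label{sect:intro}

In free probability, moments are recovered from Speicher's free cumulants by a sum over non-crossing partitions \cite{NS,Speicher}. Ebrahimi-Fard and Patras showed that the same relation is a linear fixed point equation in the dual of a Hopf algebra of words, the double tensor algebra $\overline T(T(A))$, whose coproduct is the sum of two half-unshuffles \cite{EP1}. In \cite{EP2} they connected the two descriptions. They built an unshuffle bialgebra $\overline T(\NC(A))$ of decorated non-crossing partitions and proved that the splitting map
$$
	Sp(a_1\cdots a_n)=\sum_{L\in NC_n}L\otimes a_1\cdots a_n
$$
is a morphism of unshuffle bialgebras.

That theorem has since been extended in several directions. Ebrahimi-Fard, Foissy, Kock and Patras derived the coproduct from an operad of gap insertion, extended it to all set partitions, and showed that the substitution of blocks is compatible with the half-unshuffles \cite{EFKP}; see also \cite{Foissy}. Gilliers obtained an operator-valued splitting map \cite{Gilliers}, and Diehl, Gerhold and Gilliers treated pairs of faces \cite{DGG}. Celestino and Vargas computed the antipode of the double tensor algebra \cite{CV}. Gao and Li used the morphisms that delete and insert bars to bring in classical cumulants \cite{GL}. These works construct particular morphisms. To our knowledge, the question of which other morphisms exist has not been considered.

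We answer it for graded embeddings. There are two ways to modify $Sp$. One may apply a linear map $w_n$ to the decoration of each block of size $n$, in the spirit of \cite{EFKP}; we call the result $Sp_w$. One may also compose with the square of the antipode, which is unipotent and therefore has powers $S^{2t}$ for all scalars $t$. We prove that nothing else is possible. For every $A$, the graded embeddings of unshuffle bialgebras are the maps $Sp_w$ (Theorem~\ref{thm:unshuffle}). For infinite-dimensional $A$, the graded embeddings of Hopf algebras are exactly the maps
$$
	Sp_w\circ S^{2t}
$$
(Theorem~\ref{thm:main}). This second statement is our main result. It assumes no compatibility with the half-unshuffles, no naturality in $A$, and no preservation of the order of the letters. In particular, the multiplicativity over blocks that underlies M\"obius calculus is forced by the Hopf algebra structure alone. For a single finite-dimensional $A$ we obtain only a partial result on Hopf algebra embeddings (Proposition~\ref{prop:linear}), and their full classification remains open.

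The proof uses the Lie algebra of word insertions \cite{CEPP} and its link with formal diffeomorphisms \cite{EPTZ}. The powers of one letter span a Lie algebra of vector fields on the line, and the gaps of a partition behave like points moved by these fields. The idea of studying such modules by comparing the action of vector fields with multiplication by symmetric polynomials goes back to Feigin and Fuchs \cite{FF}; see also \cite{FKK}. It shows here that an embedding can at most permute the gaps, and the non-commutativity of the Hopf algebra then rules out these permutations. What remains is controlled by the fact that every Hopf algebra morphism commutes with $S^2$.

Section~\ref{sect:maps} fixes the notation and states the two theorems, and Section~\ref{sect:ins} passes to the dual picture. Theorem~\ref{thm:unshuffle} is proved in Section~\ref{sect:unshuffle}, and Theorem~\ref{thm:main} in Sections~\ref{sect:linear} and~\ref{sect:antipode}. The last section draws the consequences for moments and cumulants.

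All vector spaces are taken over a field $\Kb$ of characteristic zero.

\section{Splitting maps}
\label{sect:maps}

Let $A$ be a non-zero vector space. In applications $A$ is a non-commutative probability space, but its product plays no role here. Let $T(A)=\bigoplus_{n\ge1}A^{\otimes n}$, and let $H=\overline T(T(A))$ be the free unital algebra on $T(A)$, with product written as a bar. It is graded by the total number of letters. Its coproduct is the algebra morphism given by
$$
	\Delta(a_1\cdots a_n)=\sum_{I\subseteq[n]}a_I\otimes a_{J_1}|\cdots|a_{J_k},
$$
where $a_I$ is the subword indexed by $I$ and $J_1<\cdots<J_k$ are the maximal intervals of $[n]\setminus I$.

We allow general decorations on partitions. Given vector spaces $B=(B_n)_{n\ge1}$, put
$$
	\NC(B)=\bigoplus_{n\ge1}\ \bigoplus_{L=\{L_1,\ldots,L_k\}\in NC_n}B_{|L_1|}\otimes\cdots\otimes B_{|L_k|},
	\qquad N=\overline T(\NC(B)),
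$$
where $NC_n$ is the set of non-crossing partitions of $[n]$. A decorated partition $L$ of $[n]$ has degree $n$, and
$$
	\Delta(L)=\sum_I L_I\otimes L_{J_1}|\cdots|L_{J_k}.
$$
Here $I$ runs over the subsets such that $I,J_1,\ldots,J_k$ are all unions of blocks, and $L_I$ is the standardized restriction of $L$ to $I$.

In both $H$ and $N$, the reduced coproduct is the sum $\Delta_\prec+\Delta_\succ$ of the terms in which the first point of the first factor goes to the left, respectively to the right, of the tensor sign. Both are connected graded Hopf algebras and unshuffle bialgebras \cite{EP1,EP2}. In \cite{EP2} this is proved for $B_n=A^{\otimes n}$, in which case $N=\overline T(\NC(A))$. The proof applies to any $B$, since the coproduct never breaks a block.

Two other choices of $B$ are of interest. If $B_1=A$ and $B_n=0$ for $n\ge2$, then $N=H$. If $B_n$ is spanned by the $A$-decorated set partitions of $[n]$ whose non-crossing closure has one block, then $N$ is the decorated form of the Hopf algebra of all set partitions of \cite{EFKP}.

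\begin{defn}
An \emph{embedding} is an injective Hopf algebra morphism $\phi:H\to N$ that preserves the degree. It is an \emph{unshuffle embedding} if it also commutes with $\Delta_\prec$ and $\Delta_\succ$. A \emph{weight} is a family of linear maps $w_n:A^{\otimes n}\to B_n$, $n\ge1$, with $w_1$ injective.
\end{defn}

Every embedding $\phi$ has a weight: $w_n(a_1\cdots a_n)$ is the component of $\phi(a_1\cdots a_n)$ on the one-block partition. Conversely, a weight defines an algebra morphism $Sp_w:H\to N$ by
$$
	Sp_w(a_1\cdots a_n)=\sum_{L\in NC_n}L\otimes w_{|L_1|}(a_{L_1})\otimes\cdots\otimes w_{|L_k|}(a_{L_k}).
$$
This is $Sp$ followed by a change of decorations. It commutes with both half-unshuffles because $Sp$ does \cite{EP2}. It is injective because its component on the partition into singletons is $w_1^{\otimes n}$. Thus $Sp_w$ is an unshuffle embedding with weight $w$.

Let $S$ be the antipode. The map $S^2-\id$ is nilpotent in each degree; see \cite{AL} or formula \eqref{S2} below. We may therefore define
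$$
	S^{2t}=\sum_{j\ge0}\binom tj(S^2-\id)^j,\qquad t\in\Kb.
$$
These maps form a one-parameter group of Hopf algebra automorphisms, since the required identities are polynomial in the parameters and hold for natural numbers. They are the identity in degrees one and two, while
$$
	S^{2t}(a_1a_2a_3)=a_1a_2a_3+t\,\big(a_2|a_1a_3-a_1a_3|a_2-a_2|a_1|a_3+a_1|a_3|a_2\big).
$$

\begin{thm}\label{thm:unshuffle}
For every $A$ and $B$, the map $w\mapsto Sp_w$ is a bijection from weights to unshuffle embeddings.
\end{thm}

\begin{thm}\label{thm:main}
Let $A$ be infinite-dimensional and $B$ arbitrary. The map $(w,t)\mapsto Sp_w\circ S^{2t}$ is a bijection from pairs consisting of a weight and a scalar to embeddings. The unshuffle embeddings are those with $t=0$.
\end{thm}

\section{Insertions}
\label{sect:ins}

Let $R_n$ be the dual of $A^{\otimes n}$. Let $P_n$ be the span of the non-crossing partitions of $[n]$ in which each block of size $i$ is decorated by a linear form on $B_i$. Put $R=\bigoplus_{n\ge1}R_n$ and $P=\bigoplus_{n\ge1}P_n$. From now on, \emph{letters} are the elements of $P_1$ or $R_1$.

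An element $x$ of degree $n$ has $n+1$ gaps, numbered from $0$ to $n$. We write $x\circ_iy$ for the insertion of $y$ into the $i$th gap, as in \cite{EFKP}. In $R$, for $y$ of degree $l$, this means
$$
	(x\circ_iy)(a_1\cdots a_{n+l})=x(a_1\cdots a_ia_{i+l+1}\cdots a_{n+l})\,y(a_{i+1}\cdots a_{i+l}).
$$
The concatenation is $xy=x\circ_ny$, and we put $x\{y\}=\sum_{0<i<n}x\circ_iy$. The brace $x\langle y_1,\ldots,y_l\rangle$ is the sum of all insertions of $y_1,\ldots,y_l$, in this order, into distinct gaps of $x$.

Let $U(P)=\bigoplus_{k\ge0}P^{\otimes k}$, and call $k$ the \emph{length} of $x_1|\cdots|x_k$. The elements of $U(P)$ are linear forms on $N$, and they separate points. The product of $N$ transposes to deconcatenation. The coproduct transposes to
\begin{equation}\label{prod}
	(x_1|\cdots|x_k)*v=\sum v_0|x_1\langle v_1\rangle|v_2|\cdots|x_k\langle v_{2k-1}\rangle|v_{2k},
\end{equation}
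where the sum is over all ways of cutting the tensor $v$ into $2k+1$ consecutive, possibly empty, pieces. So $u*v$ is the shuffle of $u$ and $v$ plus terms of smaller length. For $y\in P$, the transpose of $\Delta_\succ$ gives
\begin{equation}\label{succ}
	(x_1|\cdots|x_k)\succ y=y|x_1|\cdots|x_k+yx_1|x_2|\cdots|x_k.
\end{equation}
The same formulas hold for $U(R)$ and $H$.

By \eqref{prod}, $P$ and $R$ are Lie algebras for
$$
	[x,y]=x*y-y*x=x\{y\}-y\{x\}.
$$
Letters commute with each other. For a letter $c$ we write $D_c=[\,\cdot\,,c]$. This operator inserts $c$ into the interior gaps, and the operators $D_c$ commute.

\begin{lem}\label{lem:torsion}
If $c\in R_1$ is non-zero, then $D_c$ is injective on $R_{\ge2}$. If $b,c\in R_1$ are linearly independent, then $R_{\ge2}$ is a torsion-free $\Kb[D_b,D_c]$-module.
\end{lem}

By restricting forms to large enough subspaces, we may assume that $A$ is finite-dimensional. Then $R_{\ge2}=R_1\otimes\overline T(R_1)\otimes R_1$, and $D_c$ is the shuffle product with $c$ on the middle factor. The shuffle algebra is a polynomial algebra with a basis of $R_1$ among its generators \cite{Reutenauer}. The lemma follows.

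\medskip

Let $\phi$ be an embedding with weight $w$. As $\phi$ is multiplicative, its transpose is a Hopf algebra morphism $\psi:U(P)\to U(R)$ of the form
\begin{equation}\label{taylor}
	\psi(x_1|\cdots|x_k)=\sum_{k_1+\cdots+k_j=k}\psi_{k_1}(x_1,\ldots,x_{k_1})|\cdots|\psi_{k_j}(x_{k-k_j+1},\ldots,x_k),
\end{equation}
with degree-preserving maps $\psi_k:P^{\otimes k}\to R$. These maps determine $\phi$. We call $\psi_1$ the \emph{linear part} of $\phi$ and write $\bar x=\psi_1(x)$. It is a Lie algebra morphism, and it maps $P_1$ onto $R_1$. For $c\in P_1$ we also write $D_c$ for $D_{\bar c}$.

For $Sp_w$ we have $\psi_k=0$ when $k\ge2$. We denote its linear part by $\gamma$. The map $\gamma$ commutes with all insertions. By the definition of the weight of $\phi$, it agrees with $\psi_1$ on one-block partitions.

The antipode satisfies $S(x)=-x$ and $S(x|y)=y|x+x\langle y\rangle$ for $x,y$ of length one. Hence $S^2(x|y)=x|y-[x,y]$. Since $S^2$ is a coalgebra morphism, it has the form \eqref{taylor}, and so
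\begin{equation}\label{S2}
	S^2(x_1|\cdots|x_k)=x_1|\cdots|x_k-\sum_{i=1}^{k-1}x_1|\cdots|[x_i,x_{i+1}]|\cdots|x_k+\text{shorter terms}.
\end{equation}
In particular, replacing $\phi$ by $\phi\circ S^{2t}$ leaves $\psi_1$ unchanged and replaces $\psi_2(x,y)$ by $\psi_2(x,y)-t[\bar x,\bar y]$.

\begin{lem}\label{lem:basic}
For every embedding and all $x,y_1,y_2\in P$,
\begin{equation}\label{basic}
	\psi_2([x,y_1],y_2)+\psi_2(y_1,[x,y_2])+\psi_1(x\langle y_1,y_2\rangle)
	=\bar x\langle\bar y_1,\bar y_2\rangle+[\bar x,\psi_2(y_1,y_2)].
\end{equation}
Moreover, $\psi_1$ does not vanish on $P_2$.
\end{lem}

Formula \eqref{prod} gives
$$
	x*(y_1|y_2)-(y_1|y_2)*x=[x,y_1]|y_2+y_1|[x,y_2]+x\langle y_1,y_2\rangle.
$$
Applying $\psi$ and keeping the terms of length one yields \eqref{basic}.

Now take letters $x=c$, $y_1=a$, $y_2=b$ with $\bar c\ne0$. Since $c\langle a,b\rangle=acb=D_c(ab)$, identity \eqref{basic} says that $D_c$ kills $\psi_1(ab)+\psi_2(a,b)-\bar a\bar b$. This element is therefore zero. If $\psi_1$ vanished on $P_2$, we would have $\psi_2(a,b)=\bar a\bar b$. This means $\phi(a_1a_2)=\phi(a_1|a_2)$ for all $a_1,a_2\in A$, which contradicts injectivity.

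\section{Embeddings of unshuffle bialgebras}
\label{sect:unshuffle}

We prove Theorem~\ref{thm:unshuffle}. Let $\phi$ be an unshuffle embedding with weight $w$, so that $\psi$ commutes with $\succ$. On tensors of positive length, in both $U(P)$ and $U(R)$, define
$$
	\beta(x_1|\cdots|x_k)=(-1)^{k-1}x_1\cdots x_k.
$$
By \eqref{succ}, $\beta$ kills the elements $u\succ y$ with $y$ of length one. Together with the elements of length one, these span all tensors of positive length. Hence $\beta\circ\psi=\psi_1\circ\beta$.

We have $\beta(q*y)=q\{y\}$ for $q,y$ of length one. If $q$ has degree two, then
$$
	q\langle y\rangle=yq+q\{y\}+qy,\qquad
	q\langle y_1,y_2\rangle=y_1\,q\{y_2\}+y_1qy_2+q\{y_1\}\,y_2.
$$
Substituting these into \eqref{prod} gives $\beta(q*(y_1|y_2))=0$. By Lemma~\ref{lem:basic} we may choose $q\in P_2$ with $\bar q\ne0$. Then
$$
	0=\beta\big(\bar q*(\bar y_1|\bar y_2+\psi_2(y_1,y_2))\big)=\bar q\{\psi_2(y_1,y_2)\},
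$$
and so $\psi_2=0$. Applying $\psi$ to $x\succ y=y|x+yx$ now shows that $\psi_1$ preserves concatenation. Induction on $k$ in \eqref{succ} gives $\psi(x_1|\cdots|x_k)=\bar x_1|\cdots|\bar x_k$. By \eqref{prod}, $\psi_1$ then preserves all braces.

It remains to show that $\psi_1=\gamma$. Fix a letter $c$ with $\bar c\ne0$. Let $x^\sharp=x\langle c,\ldots,c\rangle$ be the result of putting one $c$ into every gap of $x$, and let $\emptyset^\sharp=c$. Use the same notation in $R$, with $\bar c$ in place of $c$.

Let $x$ be a decorated partition, and let $y$ be its first block, of size $l$. Then $x$ is obtained by inserting partitions $x_1,\ldots,x_l$, possibly empty, into the gaps $1,\ldots,l$ of $y$. Therefore
$$
	x^\sharp=y\langle c,x_1^\sharp,\ldots,x_l^\sharp\rangle.
$$
Both $\psi_1$ and $\gamma$ preserve braces, and they agree on $y$ and on $c$. By induction on the degree of $x$, they agree on $x^\sharp$. Thus $\psi_1(x)^\sharp=\gamma(x)^\sharp$. As $\sharp$ is injective on $R$, we obtain $\psi_1=\gamma$ and $\phi=Sp_w$. This proves Theorem~\ref{thm:unshuffle}.

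\section{The linear part of an embedding}
\label{sect:linear}

In this section $\dim A\ge2$, and $\phi$ is an arbitrary embedding with weight $w$.

\begin{prop}\label{prop:linear}
For every $x\in P_n$, the forms $\psi_1(x)$ and $\gamma(x)$ agree on every word $a_1\cdots a_n$ such that $a_1,\ldots,a_n$ do not span $A$. In particular, $\psi_1=\gamma$ if $A$ is infinite-dimensional.
\end{prop}

The proof takes up the whole section. Fix a letter $c\in P_1$ with $\bar c\ne0$. Identify the concatenation powers $c^k$ and $\bar c^k$ with the polynomial $z^{k+1}$. Their span is then the Lie algebra $\wf=z^2\Kb[z]$, with $[g,f]=g'f-f'g$.

For $n\ge1$ let $\Mc_n=z_0\cdots z_n\Kb[z_0,\ldots,z_n]$, and write $\partial_i=\partial/\partial z_i$. For $x$ of degree $n$ and $p=z_0^{k_0+1}\cdots z_n^{k_n+1}$, let $x(p)$ be the result of inserting $c^{k_i}$ (or $\bar c^{k_i}$) into the $i$th gap of $x$, for every $i$. Extend this linearly to $p\in\Mc_n$. Counting gaps gives, for $f,g\in\wf$,
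\begin{align}
	[x(p),f]&=x\Big(\sum_if(z_i)\partial_ip-\frac{f(z_0)-f(z_n)}{z_0-z_n}\,p\Big),\label{action}\\
	x(p)\langle f,g\rangle-x(p)\langle g,f\rangle
	&=x\Big(\sum_{i<j}\big(f(z_i)g(z_j)-g(z_i)f(z_j)\big)\partial_i\partial_jp\Big).\label{second}
\end{align}
Put $\Fc_n=(z_0-z_n)^{-1}\Mc_n$, and write $x[F]=x((z_0-z_n)F)$ for $F\in\Fc_n$. Then \eqref{action} becomes
$$
	[x[F],f]=x[\rho_fF],\qquad \rho_f=\sum_if(z_i)\partial_i.
$$
We also write $\rho_f$ for $[\,\cdot\,,f]$ on $P$, on $R$ and on $\Fc_0:=\wf$. Note that $x=x[G]$ for $G=z_0\cdots z_n/(z_0-z_n)$.

\begin{lem}\label{lem:witt}
We have $\psi_1(c^k)=\bar c^k$ for all $k\ge1$.
\end{lem}

Since $D_c(c^k)=(k-1)c^{k+1}$, it is enough to treat $k=2$. Let $\Sigma\subset P_2$ be the span of the squares of letters. Let $\mu$ and $\nu$ be the restrictions of $\psi_1$ and $\psi_1-\gamma$ to $\Sigma$. For letters $a,b$ we have
$$
	[aa,bb]=\tfrac12D_b^2(aa)-\tfrac12D_a^2(bb).
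$$
Applying $\psi_1$ gives $\mu(aa)\{\nu(bb)\}=\mu(bb)\{\nu(aa)\}$. Hence $\mu(q)\otimes\nu(q')=\mu(q')\otimes\nu(q)$ for all $q,q'\in\Sigma$.

Suppose that $\mu$ and $\nu$ are both non-zero, and choose $q$ on which neither vanishes. Then $(\mu(q'),\nu(q'))$ is a multiple of $(\mu(q),\nu(q))$ for every $q'$. So $\gamma=\mu-\nu$ has rank at most one on $\Sigma$, which is impossible when $\dim A\ge2$. It therefore suffices to exclude $\mu=0$.

Assume that $\mu=0$, so that $\psi_1(c^k)=0$ for $k\ge2$. Let $x\in P_2$, and put $\eta(F)=\psi_1(x[F])\in R_{\ge2}$ for $F\in\Fc_2$. The map $\Phi(z)=z+\tau z^2$ is the time-one flow of a formal vector field $\tau z^2+O(z^3)$ in $\wf[[\tau]]$. Consequently
$$
	\eta(F\circ\Phi)=e^{\tau D_c}\eta(F)
$$
as formal series in $\tau$, where $\Phi$ is substituted into each variable. If $F\in\Mc_2$, the left-hand side is a polynomial in $\tau$. By Lemma~\ref{lem:torsion}, $\eta$ therefore vanishes on $\Mc_2$.

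Next, $1+4\tau\Phi(z)=(1+2\tau z)^2$, so that
\begin{align*}
	\big((1+4\tau z_0)G\big)\circ\Phi
	&=\frac{(1+2\tau z_0)^2\,\Phi(z_0)\Phi(z_1)\Phi(z_2)}{(z_0-z_2)(1+\tau z_0+\tau z_2)}\\
	&\equiv\frac{(1+2\tau z_0)\,\Phi(z_0)\Phi(z_1)\Phi(z_2)}{z_0-z_2}\quad\text{modulo }\Mc_2[[\tau]].
\end{align*}
Thus $e^{\tau D_c}(\eta(G)+4\tau\eta(z_0G))$ is a polynomial in $\tau$. Its coefficient of $\tau^m$ gives $D_c\eta(G)+4m\,\eta(z_0G)=0$ for all large $m$. Hence $\bar x=\eta(G)=0$. This contradicts Lemma~\ref{lem:basic}, and Lemma~\ref{lem:witt} is proved.

\medskip

It follows that $\psi_1$ commutes with every $\rho_f$. We now describe the maps between the spaces $\Fc_n$ that have this property. Put
$$
	\varphi_n=\prod_{i=0}^nz_i^2\prod_{i<j}(z_i-z_j)^{2n+2},\qquad
	\Ic_n=\varphi_n\Kb[z_0,\ldots,z_n]\subset\Fc_n.
$$

\begin{lem}\label{lem:local}
Let $n\ge1$ and $j\ge0$, and let $\eta:\Fc_n\to\Fc_j$ be a linear map that commutes with all $\rho_f$.
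\begin{enumerate}
\item If $j>n$, then $\eta=0$.
\item If $j<n$, then $\eta$ vanishes on $\Ic_n$.
\item If $j=n$, then $\eta=\sum_\sigma\lambda_\sigma\sigma$ with $\lambda_\sigma\in\Kb$, where $\sigma$ runs over the permutations of $z_0,\ldots,z_n$.
\end{enumerate}
\end{lem}

Let $m\ge1$, and let $Q$ be a symmetric polynomial in $m+1$ variables. Write $Q\varphi_m=\sum f_0(z_0)\cdots f_m(z_m)$ with $f_i\in\wf$. Then $\eta$ commutes with
$$
	T_Q=\frac1{(m+1)!}\sum\rho_{f_0}\cdots\rho_{f_m}.
$$
Expand this operator on $\Fc_j$. A term in which two of the vector fields act on the same variable involves a derivative of $Q\varphi_m$ of order at most $m+1$, evaluated at a point with two equal coordinates. Such a term vanishes. Therefore $T_Q$ is zero on $\Fc_j$ for $j<m$, and it equals $Q\varphi_m\partial_0\cdots\partial_m$ on $\Fc_m$.

The operator $\partial_0\cdots\partial_m$ is injective on the rational functions $F$ that vanish along every hyperplane $z_i=0$. Indeed, $\partial_{i+1}\cdots\partial_mF$ vanishes along $z_i=0$, so it is zero as soon as it does not depend on $z_i$. Taking $m=j$ proves (1).

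From now on take $m=n$. Since $\partial_0\cdots\partial_n$ maps $\Mc_n$ onto all polynomials, we have $\Ic_n\subset T_1\Fc_n$. This proves (2).

For (3), the relation $T_Q=QT_1$ shows that the restriction of $\eta$ to $\Ic_n$ is linear over symmetric polynomials. It therefore extends to an endomorphism of $\Kb(z_0,\ldots,z_n)$ that is linear over symmetric rational functions. By Galois theory, this endomorphism is $\sum\lambda_\sigma\sigma$ for unique rational functions $\lambda_\sigma$.

The ideal $\Ic_n$ is stable under $\rho_f$, and $\rho_f$ commutes with $\eta$ and with each $\sigma$. Hence $\rho_f\lambda_\sigma=0$ for all $f$. By the Vandermonde determinant, the $\rho_f$ span all the $\partial_i$ over the rational functions, so the $\lambda_\sigma$ are constants.

Finally, the difference $\eta-\sum\lambda_\sigma\sigma$ commutes with $T_{\varphi_n}=\varphi_n^2\partial_0\cdots\partial_n$ and vanishes on $T_{\varphi_n}\Fc_n\subset\Ic_n$. Its values vanish along the hyperplanes $z_i=0$, so it is zero by the injectivity noted above. This proves the lemma.

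\medskip

Let $A'=\ker\bar c$. Choose a line complementary to $A'$, and let $R'_j\subset R_j$ consist of the forms that factor through the projection $A^{\otimes j}\to A'^{\otimes j}$. Every element of $R$ is uniquely a sum of powers of $\bar c$ and of elements of the spaces $R'_j$ with copies of $\bar c$ inserted. In other words,
$$
	R=\wf\oplus\bigoplus_{j\ge1}R'_j\otimes\Fc_j.
$$
This is a grading of the Lie algebra $R$, with $\wf$ in degree zero. We write $\xi^{(j)}$ for the $j$th component of $\xi$. For $\xi\in R_n$, the component $\xi^{(n)}\in R'_n$ is given by the restriction of $\xi$ to $A'^{\otimes n}$.

\begin{lem}\label{lem:top}
For $x\in P_n$ and $p\in\Mc_n$ we have $\psi_1(x(p))^{(j)}=0$ for $j>n$, and
$$
	\psi_1(x(p))^{(n)}=\bar x^{(n)}(p).
$$
\end{lem}

Apply Lemma~\ref{lem:local} to the maps $F\mapsto\psi_1(x[F])^{(j)}$, followed by an arbitrary linear form on $R'_j$ when $j\geq 1$. This gives the first claim. It also shows that $\psi_1(x[F])$ has only a component of index $n$ when $F\in\Ic_n$. For a linear form $\ell$ on $R'_n$, it gives
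$$
	\eta(F):=(\ell\otimes\id)\,\psi_1(x[F])^{(n)}=\sum_\sigma\lambda_\sigma\sigma F.
$$
We have to show that $\lambda_\sigma=0$ for $\sigma\ne\id$. The second claim then follows by evaluating at $F=G$.

Suppose first that $n\ge2$. For $f,g\in\wf$ put
\begin{gather*}
	\theta_{f,g}\,y=y\langle f,g\rangle-y\langle g,f\rangle,\qquad
	E_gy=\psi_2(y,g)-\psi_2(g,y),\\
	\omega(f,g)=\psi_2(f,g)-\psi_2(g,f).
\end{gather*}
Antisymmetrizing \eqref{basic} gives
\begin{equation}\label{anti}
	\psi_1(\theta_{f,g}\,y)-\theta_{f,g}\,\bar y=[\bar y,\omega(f,g)]-E_g\rho_fy+E_f\rho_gy.
\end{equation}
Consider the alternating polynomial
$$
	\chi(u_1,u_2,u_3)=(u_1u_2u_3)^2\prod_{i<j}(u_i-u_j)^3=\sum f(u_1)g(u_2)h(u_3),\qquad f,g,h\in\wf.
$$
Replace $y$ by $\rho_hy$ in \eqref{anti} and sum over this decomposition. As $\chi$ is alternating, the terms involving $E$ add up to $\sum E_g\rho_{[f,h]}y$. This is zero, because the first derivatives of $\chi$ vanish on $u_1=u_3$. With $\Theta=\sum\theta_{f,g}\rho_h$, we are left with
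$$
	\psi_1(\Theta y)-\Theta\bar y=\sum[\rho_h\bar y,\omega(f,g)].
$$
Take $y=x[F]$ with $F\in\Ic_n$, and keep the component of index $n$. Only $\omega(f,g)^{(0)}\in\wf$ contributes to the right-hand side. Hence
\begin{equation}\label{comm}
	\eta\,\Theta=(\Theta+C)\,\eta\quad\text{on }\Ic_n,
\end{equation}
where $C$ is a differential operator of order at most two. By \eqref{second}, $\Theta$ acts on $\Fc_n$ as a differential operator of order three, with principal symbol
$$
	2\sum_{i<j<k}\chi(z_i,z_j,z_k)\,\zeta_i\zeta_j\zeta_k.
$$

Equation \eqref{comm} reads $\sum\lambda_\sigma(\sigma\Theta\sigma^{-1}-\Theta-C)\sigma=0$ on $\Ic_n$. Take three successive commutators with symmetric polynomials. The result is a relation between the $\sigma$ whose coefficients are rational functions, so all its coefficients vanish. The differentials of symmetric polynomials span all differentials over the rational functions. It follows that $\sigma\Theta\sigma^{-1}$ and $\Theta$ have the same principal symbol whenever $\lambda_\sigma\ne0$.

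Since $\chi$ is alternating, such a $\sigma$ preserves the cyclic order of every triple of indices. It is therefore a rotation of $\{0,\ldots,n\}$. The $n$ non-trivial rotations move the pole $z_0=z_n$ of $G$ to the hyperplanes $z_{i-1}=z_i$, $1\le i\le n$. For $n\ge2$ these are distinct from each other and from $z_0=z_n$. As $\eta(G)\in\Fc_n$ has no pole along them, only $\sigma=\id$ can occur.

Suppose now that $n=1$, so that $x$ is a letter. Write $\psi_1(cx)^{(1)}=\bar cv_1+v_2\bar c$ with $v_1,v_2\in R'_1$. The coefficient of the transposition in $\eta$ is $-\ell(v_2)$. Choose a letter $a$ with $a':=\bar a^{(1)}\ne0$. We have $[cx,a]=cax$, so the case $n=2$, applied to $ax$, gives
$$
	\bar c\;\psi_1(ax)^{(2)}=\psi_1(cax)^{(2)}=[\bar cv_1+v_2\bar c,\,a']=\bar ca'v_1+v_2a'\bar c.
$$
Hence $v_2=0$, and Lemma~\ref{lem:top} is proved.

\medskip

We can now prove Proposition~\ref{prop:linear}. For $x\in P_n$ put $\delta(x)=\bar x^{(n)}-\gamma(x)^{(n)}$. We show by induction on the number of blocks that $\delta(x)=0$. This holds for one block. Any other partition has the form $u\circ_iy$, where $u\in P_n$ and $y\in P_l$ have fewer blocks.

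For $p\in\Mc_n$ and $q\in\Mc_l$,
$$
	[u(p),y(q)]=\sum_{i=0}^n(u\circ_iy)(p\circ_iq)-\sum_{j=0}^l(y\circ_ju)(q\circ_jp),
$$
where
$$
	p\circ_iq=q(z_i,\ldots,z_{i+l})\,
	\frac{p(z_0,\ldots,z_i,z_{i+l+1},\ldots,z_{n+l})-p(z_0,\ldots,z_{i-1},z_{i+l},\ldots,z_{n+l})}{z_i-z_{i+l}}.
$$
By Lemma~\ref{lem:top} and the induction hypothesis, the Lie morphisms $\psi_1$ and $\gamma$ have the same top components on $u(p)$ and on $y(q)$. They therefore have the same component of index $n+l$ on the bracket. Using Lemma~\ref{lem:top} once more, we get
$$
	\sum_i\delta(u\circ_iy)\otimes(p\circ_iq)=\sum_j\delta(y\circ_ju)\otimes(q\circ_jp)
	\qquad\text{for all }p,q.
$$
Both sides are combinations, with rational coefficients, of maps $p\otimes q\mapsto p(z_I)q(z_J)$. For distinct pairs $(I,J)$ these are distinct non-zero multiplicative maps into a field, so they are linearly independent by Dedekind's lemma.

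On the right, $I$ is always an interval. At least one of the two terms of $p\circ_iq$ has a set $I$ that is not an interval, and its set $J=\{i,\ldots,i+l\}$ determines $i$. This term occurs only once in the identity. Hence $\delta(u\circ_iy)=0$.

We have shown that $\bar x$ and $\gamma(x)$ agree on words in $\ker\bar c$. Every hyperplane of $A$ is of this form, so Proposition~\ref{prop:linear} is proved.

\section{The square of the antipode}
\label{sect:antipode}

In this section $A$ is infinite-dimensional.

\begin{prop}\label{prop:twist}
If two embeddings $\phi$ and $\phi'$ have the same linear part, then $\phi=\phi'\circ S^{2t}$ for some $t\in\Kb$.
\end{prop}

Let $k\ge2$, and suppose that the transposes satisfy $\psi_j=\psi'_j$ for all $j<k$. Put $\epsilon=\psi_k-\psi'_k$. Its values lie in $R_{\ge2}$.

\begin{lem}\label{lem:eps}
For every letter $c$, the map $\epsilon$ vanishes on the shuffle of $c$ with any tensor of length $k-1$, and
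\begin{equation}\label{equiv}
	\sum_i\epsilon(x_1,\ldots,D_cx_i,\ldots,x_k)=D_c\,\epsilon(x_1,\ldots,x_k).
\end{equation}
Moreover,
\begin{multline}\label{twist}
	\sum_{i=1}^k\epsilon(x_1,\ldots,[x_i,x_{i+1}],\ldots,x_{k+1})\\
	=[\epsilon(x_1,\ldots,x_k),\bar x_{k+1}]+[\bar x_1,\epsilon(x_2,\ldots,x_{k+1})].
\end{multline}
\end{lem}

By \eqref{taylor}, $\psi-\psi'$ vanishes in length less than $k$ and equals $\epsilon$ in length $k$. Applying it to $c*u$, with $u$ of length $k-1$, gives the first claim. For $u=x_1|\cdots|x_k$, the commutator $u*c-c*u$ equals $\sum_ix_1|\cdots|D_cx_i|\cdots|x_k$ plus shorter terms. Applying $\psi-\psi'$ to it gives \eqref{equiv}.

On $x_1|\cdots|x_{k+1}$, the value of $\psi-\psi'$ is
$$
	\epsilon(x_1,\ldots,x_k)|\bar x_{k+1}+\bar x_1|\epsilon(x_2,\ldots,x_{k+1})
$$
plus a term of length one. Both $\psi$ and $\psi'$ commute with $S^2$, so \eqref{twist} follows from \eqref{S2}.

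\medskip

By \eqref{equiv} and Lemma~\ref{lem:torsion}, $\epsilon$ vanishes when all its arguments are letters. Fix a letter $c$ with $\bar c\ne0$, put $d=k-1$, and define
$$
	e_c(x)=\epsilon(x,c,\ldots,c).
$$
By \eqref{equiv}, $e_c$ commutes with $D_b$ for every letter $b$. Write $c^{[i]}$ for $i$ consecutive arguments equal to $c$. For $1\le m\le k$, form the polynomial
$$
	\mathsf F_m(x_1,\ldots,x_m)=\sum_{i_0+\cdots+i_m=k-m}
	\epsilon(c^{[i_0]},x_1,c^{[i_1]},\ldots,x_m,c^{[i_m]})\,h_0^{i_0}\cdots h_m^{i_m}
$$
in commuting variables $h_j$, and put $\alpha_j=h_j-h_{j-1}$. Then $\mathsf F_k=\epsilon$. The first claim of Lemma~\ref{lem:eps} says that $\partial/\partial h_0+\partial/\partial h_1$ kills $\mathsf F_1$. Hence $\mathsf F_1=\alpha_1^d\,e_c$.

Let $s_j$ act on multilinear maps by applying $D_c$ to the $j$th argument, and let $s=s_1+\cdots+s_m$. By \eqref{equiv}, $s$ acts as composition with $D_c$ on the module generated by the coefficients of $\mathsf F_m$. In particular, $s$ is injective on that module. Apply \eqref{twist} to the arguments $(c^{[i_0]},x_1,\ldots,x_m,c^{[i_m]})$ and sum. For $2\le m\le k$ we obtain
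\begin{equation}\label{rec}
\begin{split}
	\sum_{j=1}^m\alpha_j(s_j-s)\,\mathsf F_m
	={}&[\mathsf F_{m-1}(x_1,\ldots,x_{m-1}),\bar x_m]+[\bar x_1,\mathsf F_{m-1}(x_2,\ldots,x_m)]\\
	&-\sum_{j=1}^{m-1}\mathsf F_{m-1}(x_1,\ldots,[x_j,x_{j+1}],\ldots,x_m).
\end{split}
\end{equation}
In the three kinds of terms on the right, the omitted variable is $h_m$, $h_0$ and $h_j$, respectively.

\begin{lem}\label{lem:vanish}
If $e_c=0$, then $\epsilon=0$.
\end{lem}

We have $\mathsf F_1=0$. Suppose that $\mathsf F_{m-1}=0$, so that the left-hand side of \eqref{rec} vanishes. We use McCoy's classical argument on zero divisors, with $h_0,\alpha_1,\ldots,\alpha_m$ as variables. The leading coefficient of $\mathsf F_m$ with respect to $\alpha_j$ is killed by $s_j-s$. Hence $(s_j-s)\mathsf F_m$ has smaller degree in $\alpha_j$, and it satisfies the same equation.

By iteration, each $s_j-s$ acts nilpotently on $\mathsf F_m$. So does their sum, which is $(1-m)s$. As $m\ge2$ and $s$ is injective, $\mathsf F_m=0$. The lemma follows by induction on $m$.

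\begin{lem}\label{lem:e}
If $k\ge3$, then $e_c=0$. If $k=2$, then $e_c=\lambda D_c\circ\psi_1$ for some $\lambda\in\Kb$.
\end{lem}

Consider the bilinear maps
$$
	X_c=[e_cx,\bar y],\qquad Y_c=[\bar x,e_cy],\qquad Z_c=e_c[x,y]
$$
of $x,y\in P$. For $m=2$, equation \eqref{rec} reads
$$
	-(\alpha_1s_2+\alpha_2s_1)\mathsf F_2=\alpha_1^dX_c+\alpha_2^dY_c-(\alpha_1+\alpha_2)^dZ_c.
$$
Substituting $h_0=0$, $\alpha_1=s_1$ and $\alpha_2=-s_2$ gives
\begin{equation}\label{star}
	(s_1-s_2)^dZ_c=s_1^dX_c+(-s_2)^dY_c.
\end{equation}

Choose a letter $b$ such that $\bar b$ and $\bar c$ are independent. Define $e_b,X_b,Y_b,Z_b$ in the same way, and let $r_1,r_2$ play the role of $s_1,s_2$ for $b$. For $1\le i\le d$, equation \eqref{twist} with arguments $(x,b^{[i]},c^{[k-i]})$, together with \eqref{equiv}, gives
$$
	D_b\,\epsilon(x,b^{[i-1]},c^{[k-i]})=D_c\,\epsilon(x,b^{[i]},c^{[k-i-1]}).
$$
Hence $D_b^de_c=D_c^de_b$, and therefore
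$$
	r_1^dX_c=s_1^dX_b,\qquad r_2^dY_c=s_2^dY_b,\qquad (r_1+r_2)^dZ_c=(s_1+s_2)^dZ_b.
$$
Multiply \eqref{star} by $s_1^ds_2^d(r_1^2-r_2^2)^d$. These relations, and the analog of \eqref{star} for $b$, then eliminate $Z_c$. The result is $Q_1X_c+Q_2Y_c=0$, where
\begin{align*}
	Q_1&=s_2^d\,\big(s_1^{2d}(r_1^2-r_2^2)^d-r_1^{2d}(s_1^2-s_2^2)^d\big),\\
	Q_2&=(-s_1)^d\,\big(s_2^{2d}(r_1^2-r_2^2)^d-r_2^{2d}(s_1^2-s_2^2)^d\big).
\end{align*}

We claim that the same identity holds before taking brackets. More precisely, let $s_i,r_i$ act on the $i$th tensor factor. Then, for $x,y\in P_{\ge2}$, the element
$$
	\Omega=Q_1(e_cx\otimes\bar y)+Q_2(\bar x\otimes e_cy)\in R_{\ge2}\otimes R_{\ge2}
$$
is zero. To see this, fix two words $a_1\cdots a_n$ and $a'_1\cdots a'_l$ in $A$, with $n,l\ge2$. Since $A$ is infinite-dimensional, there are vectors $f,g\in A$ and letters $u,v\in P_1$ such that $\bar u$ and $\bar v$ vanish on all $a_i$ and $a'_i$, while
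$$
	\bar u(f)=\bar v(g)=1,\qquad \bar u(g)=\bar v(f)=0.
$$
The identity $Q_1X_c+Q_2Y_c=0$, applied to $D_u^2x$ and $D_v^2y$, says that the bracket kills $(D_u^2\otimes D_v^2)\Omega$. Evaluate this bracket on the word
$$
	a_1\,f\,a'_1\,g\,a'_2\cdots a'_{l-1}\,g\,a'_l\,f\,a_2\cdots a_n.
$$
The bracket is a sum over the ways of cutting out an interior interval. The first tensor factor must receive both $f$'s in interior positions, and the second must receive both $g$'s in interior positions. The only such cut removes the interval from $a'_1$ to $a'_l$, and it contributes $4\,\Omega(a_1\cdots a_n\otimes a'_1\cdots a'_l)$. This proves the claim.

By Lemma~\ref{lem:torsion}, $R_{\ge2}$ is a torsion-free module over $\Kb[D_c,D_b]$. The module maps from it to the fraction field therefore separate points. Take $y=cc$, so that $\bar y\ne0$ by Lemma~\ref{lem:witt}. Choose such a map $\ell$ with $\ell(\bar y)=1$, and let $\mu=\ell(e_cy)$. For any other such map $\ell'$, the vanishing of $\Omega$ gives
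\begin{equation}\label{scalar}
	Q_1\,\ell'(e_cx)(s_1,r_1)+Q_2\,\ell'(\bar x)(s_1,r_1)\,\mu(s_2,r_2)=0.
\end{equation}
If $\mu=0$, then $e_c$ vanishes on $P_{\ge2}$. It also vanishes on letters, and we are done.

Suppose that $\mu\ne0$. Taking $x=y$ and $\ell'=\ell$ in \eqref{scalar} gives
$$
	Q_1\,\mu(s_1,r_1)+Q_2\,\mu(s_2,r_2)=0.
$$
At $r_2=0$, the polynomials $Q_1$ and $Q_2$ become
$$
	s_2^dr_1^{2d}\big(s_1^{2d}-(s_1^2-s_2^2)^d\big)\qquad\text{and}\qquad(-s_1)^ds_2^{2d}r_1^{2d}.
$$
Both are non-zero, so we may set $r_2=0$ in this relation. We find that $s_1^{2d}-(s_1^2-s_2^2)^d$ is the product of a function of $(s_1,r_1)$ and a function of $s_2$. A homogeneous polynomial of this form is a monomial, whereas this one has $d$ terms. Hence $d=1$.

For $d=1$ we have $Q_1=s_2Q$ and $Q_2=-s_1Q$, with $Q=r_1^2s_2^2-s_1^2r_2^2$. Thus $s_2\,\mu(s_1,r_1)=s_1\,\mu(s_2,r_2)$, and so $\mu(s_2,r_2)=\lambda s_2$ for some $\lambda\in\Kb$. Now \eqref{scalar} gives $e_cx=\lambda D_c\bar x$ for $x\in P_{\ge2}$. Both sides vanish on letters, so Lemma~\ref{lem:e} is proved.

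\medskip

To prove Proposition~\ref{prop:twist}, start with $k=2$. Replacing $\phi'$ by $\phi'\circ S^{2t}$ adds $tD_c\circ\psi_1$ to $e_c$. By Lemma~\ref{lem:e}, a suitable $t$ makes $e_c$ zero, and then $\psi_2=\psi'_2$ by Lemma~\ref{lem:vanish}. The same two lemmas give $\psi_k=\psi'_k$ for all $k\ge3$, by induction. Hence the two embeddings coincide.

\medskip

Theorem~\ref{thm:main} follows. An embedding $\phi$ with weight $w$ has the same linear part as $Sp_w$, by Proposition~\ref{prop:linear}. Hence $\phi=Sp_w\circ S^{2t}$ by Proposition~\ref{prop:twist}. The weight is determined by $\psi_1$, and $t$ is determined by $\psi_2(cc,c)=-t\,\bar c^3$. By Theorem~\ref{thm:unshuffle}, $\phi$ is an unshuffle embedding if and only if $t=0$.

\section{Free moments and cumulants}
\label{sect:CM}

Take $B_n=A^{\otimes n}$, as in \cite{EP2}, and let $\kappa$ be a linear form on $T(A)$. The lift of $\kappa$ constructed there, as the half-shuffle exponential of the standard section, is the character $\Psi_\kappa$ of $\overline T(\NC(A))$ given by
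$$
	\Psi_\kappa(L\otimes a_1\cdots a_n)=\prod_i\kappa(a_{L_i}).
$$
We say that an embedding $\phi$ \emph{lifts the moment-cumulant relation} if, for every $\kappa$, the character $\Psi_\kappa\circ\phi$ gives the moments whose free cumulants are $\kappa$.

\begin{cor}
For every $A$, the splitting map $Sp$ is the only unshuffle embedding that lifts the moment-cumulant relation. If $A$ is infinite-dimensional, the embeddings that lift it are exactly the maps $Sp\circ S^{2t}$.
\end{cor}

Composition with $S$ inverts characters. Hence $S^2$ fixes every character, and so does $S^{2t}$. It follows that
$$
	\Psi_\kappa\circ Sp_w\circ S^{2t}(a_1\cdots a_n)=\sum_{L\in NC_n}\prod_i\kappa\big(w_{|L_i|}(a_{L_i})\big).
$$
These moments have free cumulants $\kappa\circ w$. This equals $\kappa$ for every $\kappa$ exactly when each $w_n$ is the identity. The corollary now follows from Theorems~\ref{thm:unshuffle} and~\ref{thm:main}.

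For constructions defined on all vector spaces at once, no assumption on the dimension or on the grading is needed.

\begin{cor}
Let $\phi_A:\overline T(T(A))\to\overline T(\NC(A))$ be injective Hopf algebra morphisms that are natural with respect to linear maps of $A$. Then there are a unique $t\in\Kb$ and unique elements $w_n$ of the group algebras $\Kb[\mathfrak S_n]$, with $w_1\ne0$, such that $\phi_A=Sp_w\circ S^{2t}$ for every $A$.
\end{cor}

Naturality with respect to dilations shows that $\phi_A$ preserves the degree. Apply Theorem~\ref{thm:main} to a space with a countably infinite basis $e_1,e_2,\ldots$. By naturality, $w_n(e_1\cdots e_n)$ is a combination of permutations of $e_1\cdots e_n$. Every word of length $n$, in any vector space, is the image of $e_1\cdots e_n$ under a linear map. This gives the formula for all $A$.

Finally, take $B_1=A$ and $B_n=0$ for $n\ge2$. Then $N=H$, and $Sp_w$ applies $w_1$ to each letter. Theorem~\ref{thm:main} gives the following.

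\begin{cor}
If $A$ is infinite-dimensional, the group of graded Hopf algebra automorphisms of $\overline T(T(A))$ is $GL(A)\times\Kb$, where $t\in\Kb$ acts by $S^{2t}$. The automorphisms that respect the half-unshuffles form the subgroup $GL(A)$.
\end{cor}

Injectivity cannot simply be omitted from our statements. The map $a_1\cdots a_n\mapsto a_1|\cdots|a_n$, which is the composite of the bar-deleting and bar-inserting maps of \cite{GL}, is a natural graded endomorphism of the unshuffle bialgebra $H$. Its linear part vanishes in degree two but not in degree one, so it is not of the form $Sp_w\circ S^{2t}$. We do not know whether Theorem~\ref{thm:main} holds for finite-dimensional $A$. Infinite dimension was used twice: to place every word inside a hyperplane in Proposition~\ref{prop:linear}, and to choose the vectors $f$ and $g$ in the proof of Lemma~\ref{lem:e}.

\end{document}
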